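\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sU}{\mathsf{U}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Linear ind-Grassmannians over an arbitrary field}
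\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, over an arbitrary field, the direct limits of flag varieties whose Picard group is generated by an ample class. Each of them is a Weil restriction of a standard ind-Grassmannian, attached to a module over a division algebra which may carry a hermitian, symplectic or quadratic form. We determine when two of these ind-varieties are isomorphic, and show that they include all Galois forms of linear ind-Grassmannians. Over an algebraically closed field, the list found by Penkov and Tikhomirov in characteristic $0$ is complete if and only if the characteristic is not $2$.

2020 Mathematics Subject Classification: 14M15, 14M17, 11E39, 20G15.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Penkov and Tikhomirov \cite[Theorem 2]{PT1} lists the direct limits of linear embeddings of ordinary, orthogonal and symplectic Grassmannians over an algebraically closed field of characteristic $0$. They are the ind-varieties $\bG(k)$, $\bG\mathrm O(k,\infty)$, $\bG\mathrm S(k,\infty)$ with $k$ finite or infinite, and $\bG\mathrm O^0(\infty,k)$, $\bG\mathrm O^1(\infty,k)$, $\bG\mathrm S(\infty,k)$ with $k$ finite. All of them are ind-varieties of generalized flags in the sense of \cite{DiP}. Penkov and Tsanov \cite{PTs} have since described most linear embeddings between complex Grassmannians and ind-Grassmannians, and limits of flag varieties of higher Picard number are studied in \cite{PT2}, \cite{FP}. We know of no classification in positive characteristic or over a non-closed field.

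In this note we remove all assumptions on the field. A Grassmannian will be any flag variety, split or not, with Picard group $\mathbb Z$. This includes generalized Severi--Brauer varieties, anisotropic quadrics, unitary Grassmannians and their Weil restrictions. No rational points are assumed to exist.

The main result is Theorem \ref{T2} in Section \ref{sec5}. It says that a direct limit of flag varieties whose Picard group is generated by an ample class is a Weil restriction of one of the standard ind-Grassmannians of Section \ref{sec4}, and it gives all isomorphisms between these. For algebraically closed fields of characteristic $\ne2$ we recover the list above. In characteristic $2$ there is exactly one more infinite family (Corollary \ref{closed}). Theorem \ref{T3} shows that the classification contains every Galois form of a linear ind-Grassmannian, even if no exhaustion by flag varieties is given over the ground field. For instance, $\bG(\infty)$ has infinitely many real forms, which we list.

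The notion of a standard extension, and the plan of deducing the classification from a description of linear embeddings, are taken from \cite{PT1}. Our description is Theorem \ref{T1} in Section \ref{sec3}; over $\mathbb C$ it is contained in \cite{PT1}, \cite{PTs}. The inductive proof in \cite{PT1} uses that a bijective morphism onto a smooth variety is an isomorphism, which fails in positive characteristic. We work instead with two line bundles on the family of pointed lines, a device borrowed from the theory of uniform vector bundles, see \cite{OSS}, \cite{FLL}.

\section{Preliminaries}\label{sec2}

\subsection{Notation and conventions}
We fix a field $K$ and a separable closure $F$. The letter $L$ denotes a finite extension of $K$ in $F$, and $R_{L/K}$ is the Weil restriction. We put $\Gamma_L=\operatorname{Gal}(F/L)$ and $\Gamma=\Gamma_K$. Points are geometric points and embeddings are closed. Galois stable subvarieties of $X_F$ are regarded as subvarieties of $X$. Tautological subbundles are denoted by $\cS$, $\cS'$.

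\subsection{Flag varieties and linear morphisms}
A \emph{flag variety} over $K$ is a $K$-variety $X$ with $X_F\simeq G/P$, where $G$ is semisimple and $P$ is a smooth parabolic subgroup. (Non-smooth stabilizers, for which see \cite{BMS}, are not considered here.) The group $\Pic X_F$ has a basis $\{h_i\}_{i\in I}$ which generates the monoid of nef classes, and $\Gamma$ permutes $I=I(X)$. For $J\subset I$ the class $h_J=\sum_{i\in J}h_i$ defines a projection $X_F\to X_J$ onto a flag variety. Its fibres are flag varieties with index set $I\setminus J$. The simple factors of $G$ decompose $X_F$ into a product and divide $I$ into \emph{blocks}. Two indices $i\ne j$ lie in different blocks if and only if $X_{\{i,j\}}=X_i\times X_j$. There is a functorial exact sequence
\begin{equation}\label{Br}
0\to\Pic X\to(\Pic X_F)^\Gamma\to\operatorname{Br}K .
\end{equation}

\begin{definition}
A \emph{Grassmannian} over $K$ is a flag variety with $\Pic X\simeq\mathbb Z$; equivalently, $\Gamma$ is transitive on $I$. A morphism $\phi:X\to X'$ of flag varieties is \emph{linear} if $\phi^*$ maps the basis $\{h'_i\}$ bijectively onto $\{h_i\}$.
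\end{definition}

A linear morphism induces morphisms $X_J\to X'_J$ and, by \eqref{Br}, an isomorphism $\Pic X'\simeq\Pic X$. For Grassmannians over $F$, linearity is the condition $\phi^*\cO(1)\simeq\cO(1)$ of \cite{PT1}.

The \emph{level} of a Grassmannian $X$ is $0$ if the factors of $X_F$ are projective spaces, $1$ if they are other ordinary Grassmannians, $2$ if they are other quadrics or varieties of point-hyperplane flags, and $3$ otherwise.

\subsection{Spaces}
We recall some classical material from \cite[\S\S1--5]{KMRT} and \cite[\S8]{Ti}. A \emph{space} over $L$ is a right module $M$ of at most countable dimension over a finite-dimensional division $L$-algebra $D$, with a structure of one of four \emph{types}.
\begin{itemize}
\item \emph{Ordinary.} The centre of $D$ is $L$, and there is no form.
\item \emph{Unitary.} The centre is a separable quadratic extension of $L$, $\sigma$ is an $L$-linear involution of $D$ nontrivial on the centre, and $\Phi$ is a hermitian form on $M$.
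\item \emph{Symplectic.} The centre is $L$, $\sigma$ is an orthogonal involution (the identity if $D=L$), and $\Phi=s-s^*$ for a sesquilinear form $s$. Here $s^*(u,v)=\sigma(s(v,u))$.
\item \emph{Orthogonal.} $D$ and $\sigma$ are as in the symplectic type, and $\Phi$ is a sesquilinear form taken modulo the forms $s-s^*$.
\end{itemize}
Let $d$ be the degree of $D$ over its centre. A splitting of $D$ gives an $F$-vector space $V=M\otimes_DF^d$ of dimension $n=d\dim_DM$, on which $\Phi$ becomes an alternating form in the symplectic type and a quadratic form in the orthogonal type. In the unitary type the two embeddings of the centre give two vector spaces $V,V^-$, and $\Phi$ becomes a pairing between them. A submodule or subspace is \emph{isotropic} if $\Phi$ restricts to zero on it. The sign $\perp$ refers to the associated sesquilinear or bilinear form.

A finite-dimensional space is \emph{nondegenerate} if its pairing or alternating form is nondegenerate, or if its quadric is smooth. In characteristic $2$ the bilinear form of a smooth quadric with $n$ odd has a radical, which is a non-isotropic line. In general $M$ is called nondegenerate if it is an increasing union of nondegenerate submodules of finite dimension. We write $H=e_1D\oplus e_2D$ for the hyperbolic plane, with $e_1,e_2$ isotropic. In the ordinary type all spaces count as nondegenerate and all submodules $W$ as isotropic, and we put $W^\perp=M$ and $H=e_1D$.

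The group $\Gamma_L$ acts on $V$ by semilinear maps defined up to scalars. In the unitary type it acts on $V\oplus V^-$, permuting the summands transitively; subspaces, maps and scalars are then understood as pairs. For $M,M'$ of finite dimension we have:
\begin{itemize}
\item[(D1)] The $\Gamma_L$-stable subspaces of $V$ are those given by submodules of $M$.
\item[(D2)] For any fixed $\sigma$, the $\Gamma_L$-stable lines of forms on $V$ are those spanned by forms on $M$.
\item[(D3)] An isomorphism $V\to V'$ commuting with $\Gamma_L$ up to scalars is induced, up to a scalar, by a bijection $M\to M'$ semilinear over an $L$-isomorphism $D\to D'$.
\end{itemize}
These statements are Galois descent for right ideals of $\End_DM$, for the $L$-vector space of forms, and for isomorphisms $\End_DM\to\End_{D'}M'$. A bijection as in (D3) is a \emph{similitude} if over $F$ it takes $\Phi$ to a nonzero multiple of $\Phi'$. We also use the Witt decomposition:
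\begin{itemize}
\item[(D4)] If $W$ is an isotropic submodule of finite dimension $r$ in a nondegenerate space $M$, then $W^\perp/W$ is nondegenerate and $M\simeq(W^\perp/W)\perp H^r$, with $W$ spanned by the $r$ vectors $e_1$.
\end{itemize}

\subsection{The Grassmannian of a space}
Let $M$ be nondegenerate of finite dimension and let $k\ge1$. The \emph{corank} is $c=n-k$ in the ordinary type and $c=n-2k$ otherwise. We call $(k,M)$ \emph{admissible} in the following cases:
\begin{itemize}
\item ordinary type, $c\ge1$; unitary type, $c\ge0$; symplectic type, $k\ge2$ and $c\ge0$;
\item orthogonal type, $c\ge3$;
\item orthogonal type, $c=2$, and $\Gamma_L$ interchanges the two families of maximal isotropic subspaces of $V$;
\item orthogonal type, $c=0$, and $\Gamma_L$ preserves both families. Here the choice of one family, the \emph{orientation}, is part of the pair.
\end{itemize}
An admissible pair defines a Grassmannian $\Gr(k,M)$ over $L$. Over $F$ it is the ordinary Grassmannian $G(k,V)$, or the variety $GS(k,V)$ or $GO(k,V)$ of isotropic $k$-subspaces (of the chosen family, if there is an orientation), or
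$$GU(k,V)=\{(x,z)\in G(k,V)\times G(k,V^-)\mid x\perp z\}.$$
Note that $GU(k,V)\simeq G(k,V)$ if $c=0$. In the ordinary type there is the \emph{duality} $\Gr(k,M)\simeq\Gr(n-k,M^*)$, where $M^*$ is a module over $D^{op}$. We use it to write projective spaces with $k=1$.

A variety $\Gr(k,M)$ is \emph{large} if its dimension exceeds $120$. The large ones fall into ten \emph{series}, in which the letter indicates the type:
$$
\begin{array}{llll}
\sA_1:\ k=1, & \sA:\ k,c\ge2, & \sS:\ k\ge2,&\\
\sU_1:\ k=1, & \sU:\ k\ge2,\ c\ge1, & \sU^0:\ c=0,&\\
\sO_1:\ k=1, & \sO:\ k\ge2,\ c\ge3, & \sO^0:\ c=0, & \sO^2:\ c=2.
\end{array}
$$
The set $I$ has two elements for $\sU_1,\sU,\sO^2$, and one element otherwise. The next statement is well known.

\begin{proposition}\label{forms}
A Grassmannian over $L$ with one block and of dimension greater than $120$ is isomorphic to some $\Gr(k,M)$.
\end{proposition}

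\begin{proof}
By Demazure \cite{De}, the identity component $G$ of its automorphism group is adjoint semisimple, the variety parametrizes the parabolic subgroups of $G$ of some type, and the pairs $(C_r,P_1)$, $(B_r,P_r)$ do not occur. In our case $G$ is absolutely simple and the type is one Galois orbit of vertices of the Dynkin diagram. The dimension excludes exceptional groups and $D_4$. By \cite[\S26]{KMRT}, $\Gamma_L$ then acts through semilinear maps of the natural module $V$ (of $V\oplus V^-$ in outer type $A$) which preserve the form up to scalars. The endomorphism algebra descends to $\End_DM$, where $D$ has an involution of the required kind, and (D2) provides $\Phi$. The possible orbits give exactly the admissible pairs.
\end{proof}

\subsection{Lines and projective spaces}\label{lines}
The following standard facts hold in every characteristic. Let $X$ be $G(k,V)$, $GS(k,V)$, or $GO(k,V)$ with $c\ge3$. Then $\det\cS^*$ generates $\Pic X$, and any two points are joined by a chain of lines. The lines are the pencils $\{x\mid B\subset x\subset A\}$ with $\dim B=k-1$ and $\dim A=k+1$. For $GS$ one requires that $B$ be isotropic and $A\subset B^\perp$; for $GO$, that $A$ be isotropic. A projective space on $X$ consists of subspaces lying in a fixed $A$ or containing a fixed $B$.

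Let $p:\Lambda=\{(B,x,A)\}\to X$ be the family of pointed lines. For $G(k,V)$ its fibre $C_x$ is $\mathbb P(x^*)\times\mathbb P(V/x)$. For $GO(k,V)$ it is $\mathbb P(x^*)\times Q$, where $Q$ is the quadric of $x^\perp/x$, of dimension $c-2$. For $GS(k,V)$ it is the bundle over $\mathbb P(x^*)$ with fibres $\mathbb P(B^\perp/x)$.

Now let $V$ be orthogonal of dimension $2r\ge10$, and let $X_\pm$ be the two families of maximal isotropic subspaces. On $X_\pm$ we have $\det\cS=-2h_\pm$. The variety $Z=GO(r-1,V)$ is identified with the variety of pairs $(x_+,x_-)$ for which $z=x_+\cap x_-$ has dimension $r-1$. The projection $Z\to X_-$ is the bundle of hyperplanes $z\subset x_-$, and the line bundle $x_-/z$ has class $h_+-h_-$. The fibre over $x_-$ embeds in $X_+$ as a projective space $P(x_-)$ of dimension $r-1$. Every projective space of dimension at least $4$ on $X_+$ lies in exactly one $P(x_-)$. Indeed, the lines through $x_+$ form the variety $G(r-2,x_+)$, whose maximal projective spaces have dimensions $r-2$ and $2$.

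\section{Linear embeddings of Grassmannians over a field}\label{sec3}

\begin{definition}
Let $\Gr(k,M)$ and $\Gr(k',M')$ belong to the same series. An embedding $\phi$ of the first into the second is a \emph{standard extension} if there are an isotropic submodule $W\subset M'$ and a similitude $f$ of $M$ onto a submodule of $W^\perp/W$ such that, over $F$,
\begin{equation}\label{st}
\phi(x)\supset W\quad\text{and}\quad\phi(x)/W=f(x)\quad\text{for all }x.
\end{equation}
\end{definition}

Standard extensions are linear. Their compositions are standard, and so are their duals in the ordinary type. The embedding determines $W=\bigcap\phi(x)$. It also determines $f$ on $V$ up to a scalar, since every isotropic line of $V$ is an intersection of subspaces $x$.

The next three lemmas are over $F$.

\begin{lemma}\label{key}
Let $X$ be $G(k,V)$, or a large $GS(k,V)$ or $GO(k,V)$, and let $\phi:X\to G(k',V')$ be a morphism.

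(i) Let $u:\phi^*\cS'\to\cS$ be a surjection whose kernel has trivial determinant. Then \eqref{st} holds for a subspace $W\subset V'$ and a linear map $f:V\to V'/W$ whose restriction to each $x$ is inverse to the map induced by $u$.

(ii) Suppose that \eqref{st} holds with $f$ linear, that $V,V'$ are both orthogonal or both symplectic, and that all $\phi(x)$ are isotropic. Then either $U=\sum\phi(x)$ is isotropic, or $f$ is a similitude onto a subspace of $W^\perp/W$.
\end{lemma}

\begin{proof}
(i) The kernel is a subbundle of $V'\otimes\cO_X$ with trivial determinant. Its classifying map is therefore constant, and it equals $W\otimes\cO_X$. Inverting $u$ gives $\cS\to(V'/W)\otimes\cO_X$. This comes from a linear map $f$, because $H^0(X,\cS^*)=V^*$. The last equality follows by projecting $\mathbb P(\cS)$ onto $\mathbb P(V)$ or onto the quadric of $V$; the fibres are flag varieties or points.

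(ii) Clearly $U\subset W^\perp$ and $U/W=f(V)$. The form $f^*\Phi'$ vanishes on every $x$. So it vanishes on all isotropic vectors in the orthogonal case, and on all pairs of orthogonal vectors in the symplectic case, where $k\ge2$. Hence $f^*\Phi'=\lambda\Phi$. If $\lambda=0$, then $U$ is isotropic. Otherwise $\ker f$ is an isotropic subspace of the radical of $V$, and so is zero.
\end{proof}

\begin{lemma}\label{four}
Let $X$ be $G(k,V)$ of dimension at least $2$, a large $GS(k,V)$, or a large $GO(k,V)$ with $c\ge5$. A linear morphism $\phi:X\to G(k',V')$ has one of the following forms:
\begin{itemize}
\item[$(\alpha)$] all $\phi(x)$ lie in a fixed subspace of dimension $k'+1$;
\item[$(\beta)$] all $\phi(x)$ contain a fixed subspace of dimension $k'-1$;
\item[$(s)$] formula \eqref{st} holds for some $W$ and some linear map $f:V\to V'/W$;
\item[$(s^*)$] the morphism $x\mapsto\Ann\phi(x)\subset V'^*$ has the form $(s)$. Equivalently, $\phi(x)=g^{-1}(\Ann x)$ for a linear map $g$ from a subspace of $V'$ to $V^*$.
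\end{itemize}
For $GS(k,V)$ with $c=0$ the form $(s^*)$ can be omitted. If $k=k'=1$, then $(s)$ holds.
\end{lemma}

\begin{proof}
The last assertion is Lemma \ref{key}(i). In general $\phi$ maps each line $(B,A)$ isomorphically onto a line $(B',A')$. The spaces $B',A'$ form vector bundles on $\Lambda$. Indeed, locally on $\Lambda$ we can choose a second point $y\ne x$ of the line, and $\phi(x)\cap\phi(y)$ and $\phi(x)+\phi(y)$ have constant dimensions on the reduced variety $\Lambda$. Consider the line bundles
$$\cB=x/B,\quad\cA=(A/x)^*,\quad\cB'=\phi(x)/B',\quad\cA'=(A'/\phi(x))^*.$$
All four are globally generated on $C_x$. Both $\cA\otimes\cB$ and $\cA'\otimes\cB'$ are the bundle of cotangent spaces at $x$ to the line. So, in additive notation,
\begin{equation}\label{sum}
\cA'+\cB'=\cA+\cB .
\end{equation}

By \ref{lines} there are three possibilities for $\Pic C_x$. If $X$ is a projective space or a quadric, one of $\cA,\cB$ is trivial and the other is a generator. If $X=GS(k,V)$ and $c=0$, then $\cA=\cB$ is a generator. In the remaining cases $\cA,\cB$ form a basis and neither is ample, so they span the nef cone. Therefore \eqref{sum} gives, on $C_x$, one of the equalities
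$$\cA'=0,\qquad\cB'=0,\qquad\cB'=\cB,\qquad\cA'=\cB,$$
and the last two are equivalent when $\cA=\cB$. Each of them is a numerical condition, so it holds for all $x$ if it holds for one.

If $\cA'=0$ on $C_x$, then $A'$ is the same for all lines through $x$. Using chains of lines we obtain $(\alpha)$. In the same way $\cB'=0$ gives $(\beta)$.

If $\cB'=\cB$ on every $C_x$, then $\cB'\simeq\cB\otimes p^*\mathcal M$ for a line bundle $\mathcal M$ on $X$. Both $\cB$ and $\cB'$ have degree $-1$ on the curve in $\Lambda$ obtained by fixing $(B,A)$, so $\mathcal M$ is trivial. The surjection $p^*\phi^*\cS'\to\cB'\simeq\cB$ is adjoint to a map $u:\phi^*\cS'\to p_*\cB=\cS$. The image of $u$ at $x$ lies in no hyperplane $B$, so $u$ is surjective. Its kernel has trivial determinant as $\phi$ is linear, and Lemma \ref{key}(i) gives $(s)$.

Finally, passing to annihilators interchanges $\cA'$ and $\cB'$. Hence $\cA'=\cB$ gives $(s^*)$.
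\end{proof}

\begin{lemma}\label{spin}
In the notation of \ref{lines}, let $\psi:Z\to Z'$ be a morphism with $\psi^*h'_+=h_+$ and $\psi^*h'_-=eh_-$, where $e\ge1$ and $r,r'\ge5$. Then $e=1$, and $\psi$ and the induced maps $\psi_\pm:X_\pm\to X'_\pm$ are given by \eqref{st} for an isotropic subspace $W$ and a similitude $f:V\to W^\perp/W$.
\end{lemma}

\begin{proof}
The line bundle $\psi_-(x_-)/\psi(z)$ has class $h_+-eh_-$, so it is isomorphic to $(x_-/z)\otimes\cO((1-e)h_-)$. As in the previous proof, adjunction along $Z\to X_-$ gives a surjection
$$u:\psi_-^*\cS'\to\cS\otimes\cO((1-e)h_-).$$
Its kernel has determinant $(r-2)(e-1)h_-$ and is a subbundle of a trivial bundle. Hence $e=1$.

The proof of Lemma \ref{key} applies to $X_-$ for all $r\ge5$, and gives \eqref{st} for $\psi_-$. As $\psi_-$ is not constant, the sum of the maximal isotropic subspaces $\psi_-(x_-)$ is not isotropic. So $f$ is a similitude, and it is onto $W^\perp/W$ by dimension. By construction $\psi(z)=u^{-1}(z)$, that is, $\psi(z)/W=f(z)$. The preimage of $f(x_+)$ is the maximal isotropic subspace through $\psi(z)$ other than $\psi_-(x_-)$, and so equals $\psi_+(x_+)$.
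\end{proof}

\begin{theorem}\label{T1}
Let $X=\Gr(k,M)$ and $X'=\Gr(k',M')$ be large Grassmannians over $L$ of the same series, and let $\phi:X\to X'$ be a linear embedding. In the series $\sO$ assume that $c\ge5$ or $c\ge c'$. Then one of the following holds:

(i) $\phi$ is a standard extension, possibly after dualizing $X'$ in the series $\sA$;

(ii) $\phi$ is a composition of linear embeddings $X\to Y\to X'$, where $Y$ is a Grassmannian over $L$ of smaller level.
\end{theorem}

\begin{proof}
It suffices to prove (i) over $F$. Indeed, $W$ and $f$ are determined by $\phi$, the latter up to scalars. So $W$ and the image of $f$ are $\Gamma_L$-stable, and (D1) and (D3) apply. For (ii) we construct $Y\subset X'_F$ canonically from $\phi$, so that it is $\Gamma_L$-stable. In each case the classes $h'_i$ will restrict to the basis of $\Pic Y$. Then $Y$ is a Grassmannian over $L$ and both embeddings are linear.

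\smallskip
\emph{Series $\sA_1$, $\sA$, $\sU^0$.} Apply Lemma \ref{four}. In the series $\sA_1$ we have $(s)$. In the other two, $(\alpha)$ and $(\beta)$ give (ii), with $Y$ the linear span of $\phi(X)$ in the Pl\"ucker space. The form $(s^*)$ becomes $(s)$ after dualizing $X'$, or after renaming $V'$ and $V'^-$. In case $(s)$ the map $f$ is injective, because it is injective on each $x$. This gives (i). For $\sU^0$ the second components of $W$ and $f$ are the annihilator of $\sum\phi(x)$ and the inverse transpose of $f$.

\smallskip
\emph{Series $\sS$, $\sO_1$, and $\sO$ with $c\ge5$.} Put $U=\sum\phi(x)$. If $U$ is isotropic, then (ii) holds with $Y=G(k',U)$. Apply Lemma \ref{four} to $X\to X'\subset G(k',V')$. Case $(s)$, and with it the series $\sO_1$, is settled by Lemma \ref{key}(ii).

In case $(\beta)$ let $Y$ consist of the points of $X'$ containing $\bigcap\phi(x)$. It is a projective space or a quadric, and (ii) holds.

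In case $(\alpha)$ the $\phi(x)$ are isotropic hyperplanes of $U$. A nonzero form has at most a pencil of isotropic hyperplanes, so $U$ is isotropic.

In case $(s^*)$ we have $c\ge2$, so maximal isotropic subspaces of $V$ have dimension at least $k+1$. In the orthogonal type every hyperplane of $V$ therefore contains some $x$. Applying this to $\ker g(v)$, we see that each $v\in U$ lies in some $\phi(x)$. In the symplectic type every subspace of codimension at most $2$ contains an isotropic subspace of dimension $n/2-1\ge k$. So any two vectors of $U$ lie in a common $\phi(x)$. In both types $U$ is isotropic.

\smallskip
\emph{Series $\sO$ with $3\le c'\le c\le4$.} We use the bundles from the proof of Lemma \ref{four}. On $C_x=\mathbb P^{k-1}\times Q$, the bundle $\cA'$ is the pullback of $\cO(1)$ from the quadric $Q'$ of $\phi(x)^\perp/\phi(x)$. Since $\dim Q'\le2<k-1$, the map $C_x\to Q'$ factors through $Q$. By \eqref{sum}, both $\cA'$ and $\cA-\cA'$ are nef on $Q$.

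If $\cA'=\cA$, then $\cB'=\cB$; we obtain $(s)$ and conclude as above. Suppose that $\cA'\ne\cA$. If $Q'$ is a conic, then $\cA'$ is divisible by $2$, while $\cA$ has degree $2$ or bidegree $(1,1)$. So $\cA'=0$, which is case $(\alpha)$. If $Q'\simeq\mathbb P^1\times\mathbb P^1$, then one of the two projections $C_x\to\mathbb P^1$ is constant. This means that, for one of the two families, the maximal isotropic subspace containing $A'$ is the same for all lines through $x$. The condition is numerical, so it holds for all $x$ with the same family. Using chains of lines we see that this subspace is constant, and $U$ is isotropic.

\smallskip
\emph{Series $\sU_1$, $\sU$.} After renaming $V',V'^-$ if necessary, $\phi(x,z)=(\phi_1(x),\phi_2(z))$ with linear morphisms $\phi_1:G(k,V)\to G(k',V')$ and $\phi_2:G(k,V^-)\to G(k',V'^-)$. They are conjugate under $\Gamma_L$, so they have the same form in Lemma \ref{four}. For $\sU_1$ this form is $(s)$. Put $U_1=\sum\phi_1(x)$ and $U_2=\sum\phi_2(z)$. If $U_1\perp U_2$, then (ii) holds with $Y=G(k',U_1)\times G(k',U_2)$.

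In cases $(\alpha)$ and $(s^*)$ fix $z$. Since $\dim z^\perp\ge k+1$, the spaces $\phi_1(x)$ with $x\subset z^\perp$ span $U_1$. For $(\alpha)$ this is because two of them are distinct. For $(s^*)$ it is because $z^\perp\cap\ker g(v)$ contains some $x$, for every $v\in U_1$. Hence $U_1\perp\phi_2(z)$ for all $z$, that is, $U_1\perp U_2$.

In case $(\beta)$ let $Y$ consist of the pairs in $X'$ which contain $(\bigcap\phi_1(x),\bigcap\phi_2(z))$. It is a variety of point-hyperplane flags, and (ii) holds.

In case $(s)$ we have data $(W_1,f_1)$ and $(W_2,f_2)$. Clearly $W_1\perp U_2$ and $U_1\perp W_2$, so $\Phi'(f_1v,f_2w)$ is defined. It vanishes when $\Phi(v,w)=0$, since then $v\in x$ and $w\in z$ for some $(x,z)\in X$. So it equals $\lambda\Phi(v,w)$. If $\lambda=0$, then $U_1\perp U_2$. Otherwise (i) holds.

\smallskip
\emph{Series $\sO^2$, $\sO^0$.} For $\sO^2$, statement (i) is Lemma \ref{spin}. For $\sO^0$ write $\phi:X_+\to X'_+$. By \ref{lines}, $\phi(P(x_-))$ lies in a unique $P(x'_-)$. The map $\phi_-:x_-\mapsto x'_-$ is a morphism. Indeed, for three non-collinear points $a_1,a_2,a_3$ of $P(x_-)$ we have
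$$x'_-=\sum_{i<j}\phi(a_i)\cap\phi(a_j),$$
the $a_i$ can be taken to be local sections of $Z\to X_-$, and all dimensions are constant. Write $\phi_-^*h'_-=eh_-$. If $e=0$, then $\phi(X_+)$ lies in one $P(x'_-)$, and (ii) holds with $Y$ its linear span. If $e\ge1$, Lemma \ref{spin} applied to $\psi=(\phi,\phi_-)$ gives (i).
\end{proof}

\begin{corollary}\label{chain}
Consider a chain of linear embeddings of large Grassmannians of one series, only finitely many of which satisfy (ii). Then all but finitely many are standard extensions, after dualizing some terms in the series $\sA$.
\end{corollary}

\begin{proof}
Only the series $\sO$ needs comment. A standard extension does not decrease the corank, and an embedding not covered by Theorem \ref{T1} increases it. So the corank is eventually constant or at least $5$, and from then on the theorem applies.
\end{proof}

\section{Standard ind-Grassmannians over a field}\label{sec4}

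By an \emph{ind-variety} we mean the direct limit $\bX$ of a chain of embeddings of reduced schemes $X_m$ of finite type with $\dim X_m\to\infty$. A morphism $\bX\to\bX'$ is a compatible family of morphisms $X_m\to X'_{n(m)}$, and $\Pic\bX=\varprojlim\Pic X_m$. Thus an isomorphism gives, after passing to subchains, an \emph{interleaved chain} of embeddings $X_1\to X'_1\to X_2\to X'_2\to\cdots$. Weil restrictions and field extensions are taken term by term.

\begin{definition}
A \emph{linear ind-Grassmannian} over $K$ is an ind-variety which is the limit of a chain of linear embeddings of Grassmannians over $K$.
\end{definition}

If $M$ is nondegenerate of infinite dimension, we call $(k,M)$ admissible for every $k\ge1$, with $k\ge2$ in the symplectic type.

\begin{definition}\label{standard}
The \emph{standard ind-Grassmannians} over $L$ are the following.

(a) For an admissible pair with $\dim M=\infty$, put $\Gr(k,M)=\varinjlim\Gr(k,M_m)$, where the $M_m$ are nondegenerate submodules of finite dimension which exhaust $M$.

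(b) For an admissible pair with $M$ of finite or infinite dimension, but of infinite dimension in the ordinary type, put
$$\Gr^\infty(k,M)=\varinjlim\Gr(k+md,M_m\perp H^m).$$
Here $M_m=M$ if $\dim M<\infty$, and each embedding adds the submodule $e_1D$ of the new copy of $H$. These embeddings also carry an orientation of $M$ to $M\perp H^m$.
\end{definition}

The limits do not depend on the exhaustion. Two pairs $(k,M)$, $(k',M')$ of the same type are \emph{similar} if $k=k'$ and there is a similitude $M\to M'$, which must preserve the orientations if there are any. They are \emph{stably similar} if $(k+rd,M\perp H^r)$ and $(k'+r'd',M'\perp H^{r'})$ are similar for some $r,r'\ge0$. Similar pairs give the same ind-variety in (a), and stably similar pairs give the same ind-variety in (b).

A \emph{standard chain} is a chain of standard extensions of large Grassmannians of one series, of unbounded dimension. The chains in Definition \ref{standard} are standard after finitely many terms are dropped.

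\begin{lemma}\label{normal}
To a standard chain $Y_m=\Gr(k_m,M_m)$ with limit $\bY$ one can attach admissible pairs $(k_m,N_m)$ with the following properties.

(i) Up to similarity, they do not change on passing to a subchain.

(ii) The pair $(k_{m+1},N_{m+1})$ is similar to $(k_m+r_md,N_m\perp H^{r_m})$ for some $r_m\ge0$.

(iii) For the chains of Definition \ref{standard}, $N_m=M$ in (a) and $N_m=M\perp H^m$ in (b).

Moreover, $\bY$ is isomorphic to a standard ind-Grassmannian.
\end{lemma}

\begin{proof}
Using the similitudes and (D2), we successively identify all division algebras and involutions and rescale the forms. Then all similitudes in the chain become $D$-linear isometries. For $l\ge m$ let $W_{m,l}\subset M_l$ be the isotropic submodule of the standard extension $Y_m\to Y_l$, and put $N_{m,l}=W_{m,l}^\perp/W_{m,l}$. The submodule $W_{m,l+1}$ is obtained from $W_{m,l}$ by formula \eqref{st} for $Y_l\to Y_{l+1}$. Hence this extension induces an isometric embedding $N_{m,l}\to N_{m,l+1}$. Put $N_m=\bigcup_lN_{m,l}$. Properties (i) and (iii) follow from the construction.

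The variety $\Gr(k_m,N_{m,l})=\{x\in Y_l\mid x\supset W_{m,l}\}$ lies between $Y_m$ and $Y_l$. Therefore $\bY=\bigcup_m\Gr(k_m,N_m)$. For $W=W_{m,m+1}\subset M_{m+1}\subset N_{m+1}$ we have $N_m=W^\perp/W$, computed in $N_{m+1}$. The inclusion of $\Gr(k_m,N_m)$ in $\Gr(k_{m+1},N_{m+1})$ sends a subspace to its preimage in $W^\perp$. Now (D4) gives (ii), and identifies this inclusion with the addition of $(e_1D)^{r_m}$.

Consequently $\bY\simeq\Gr(k_m,N_m)$ for large $m$ if the $k_m$ are bounded, and $\bY\simeq\Gr^\infty(k_1,N_1)$ otherwise. The only case not allowed by Definition \ref{standard} is the ordinary type with $\dim N_1<\infty$. There the coranks are bounded, and we pass to the dual chain.
\end{proof}

\section{Classification over an arbitrary field}\label{sec5}

\begin{theorem}\label{T2}
Let $K$ be any field. For an ind-variety $\bX$ over $K$ the following are equivalent:
\begin{itemize}
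\item[(a)] $\bX$ is the limit of a chain of embeddings of flag varieties, and $\Pic\bX$ is generated by a class which is ample on each of them;
\item[(b)] $\bX$ is a linear ind-Grassmannian;
\item[(c)] $\bX\simeq R_{L/K}\bY$ for a finite separable extension $L/K$ and a standard ind-Grassmannian $\bY$ over $L$.
\end{itemize}
Two such ind-varieties $R_{L/K}\bY$ and $R_{L'/K}\bY'$ are isomorphic if and only if, for some $K$-isomorphism $L\simeq L'$, one of the following holds:
\begin{itemize}
\item[(1)] $\bY=\Gr(k,M)$, $\bY'=\Gr(k',M')$, and the pairs are similar;
\item[(2)] $\bY=\Gr^\infty(k,M)$, $\bY'=\Gr^\infty(k',M')$, and the pairs are stably similar;
\item[(3)] $\bY=\Gr^\infty(k,M)$ and $\bY'=\Gr^\infty(k',M')$ are of ordinary type, $D'\simeq D^{op}$ over $L$, and $k+k'\equiv0\pmod d$.
\end{itemize}
\end{theorem}

\begin{proof}
The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) follow from the definitions and \eqref{Br}.

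(a)$\Rightarrow$(b). Let $\bX=\varinjlim X_m$ with $\dim X_1>0$, and put $P=\varprojlim(\Pic X_{m,F})^\Gamma$. The Brauer class of an element of $P$ does not depend on $m$, so each element has a positive multiple in $\Pic\bX$. Hence $P$ has rank one and embeds in $\Pic X_{1,F}$. Thus $P=\mathbb Z\lambda$, where $\lambda=(\lambda_m)$ is ample.

Let $\Sigma_m$ be the finite set of $\Gamma$-invariant classes $\mu$ on $X_{m,F}$ such that $\mu$ and $\lambda_m-\mu$ are nef. Then $\varprojlim\Sigma_m=\{0,\lambda\}$. By finiteness, for every $m$ there is $l>m$ such that $\Sigma_l$ restricts to $\{0,\lambda_m\}$. Write $\lambda_l=\sum a_Jh_J$, where $J$ runs over the $\Gamma$-orbits in $I(X_l)$ and $a_J\ge1$. Each $h_J$ lies in $\Sigma_l$. So exactly one $h_J$ is nontrivial on $X_m$, and for it $a_J=1$. Therefore $X_m$ lies in a fibre $Y$ of $X_{l,F}\to(X_l)_{I\setminus J}$. This fibre is $\Gamma$-stable. It is a Grassmannian over $K$, and $\lambda|_Y$ is the sum of its basis classes.

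We obtain an exhaustion $Y_1\subset Y_2\subset\cdots$ of $\bX$ by such Grassmannians. The basis classes of $Y_{j+1}$ restrict to the sums over disjoint subsets which cover $I(Y_j)$. By transitivity none of these subsets is empty. So $|I(Y_j)|$ does not increase, and once it is constant the embeddings are linear.

(b)$\Rightarrow$(c). Among all chains of linear embeddings of Grassmannians $X_m$ of constant level with limit $\bX$, choose one of least level. All $I(X_m)$ are identified with one finite $\Gamma$-set, and on a subchain the division into blocks is constant. Let $J$ be a block and $\Gamma_L$ its stabilizer. Then $Y_m=(X_m)_J$ is a Grassmannian over $L$, and $X_{m,F}$ is the product of its conjugates. A linear embedding respects these products. So our chain is the Weil restriction of a chain of linear embeddings of the $Y_m$.

By Proposition \ref{forms} we may assume that the $Y_m$ are large and belong to one series. Only finitely many of the embeddings satisfy Theorem \ref{T1}(ii), since otherwise the intermediate Grassmannians would give a chain of smaller level. By Corollary \ref{chain} a tail of the chain is standard, and Lemma \ref{normal} gives (c).

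Conditions (1) and (2) clearly give isomorphisms. Condition (3) gives one by duality, since $n-k\equiv-k\pmod d$. The converse follows from Lemmas \ref{field}--\ref{pairs} below.
\end{proof}

Ampleness cannot be omitted in (a). For example, the product of $\mathbf P^\infty$ with the limit of a chain of quadratic Veronese embeddings has Picard group $\mathbb Z$ and no ample class.

\begin{lemma}\label{field}
Let $\bY,\bY'$ be limits of standard chains over $L,L'$, and let $R_{L/K}\bY\simeq R_{L'/K}\bY'$. Then the interleaved chain is linear, and $\bY\simeq\bY'$ for some $K$-isomorphism $L\simeq L'$.
\end{lemma}

\begin{proof}
Over $F$, the Picard group of the limit with its nef monoid restricts isomorphically to every term of both chains. This proves linearity and identifies the $\Gamma$-sets $I$.

Suppose that $\{i,j\}$ is a block for one chain, while $i,j$ lie in different blocks for the other. Then a standard extension in the first chain maps all of $(X_m)_i\times(X_m)_j$ into the variety $(X_{m+1})_{\{i,j\}}$ of incident pairs. But by \eqref{st} non-incident pairs remain non-incident. So the blocks agree, and $\Gamma/\Gamma_L\simeq\Gamma/\Gamma_{L'}$ as $\Gamma$-sets. This gives $L\simeq L'$, and projecting the interleaved chain to one block gives $\bY\simeq\bY'$.
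\end{proof}

\begin{lemma}\label{series}
The limit $\bY$ of a standard chain over $L$ determines the series of the chain.
\end{lemma}

\begin{proof}
Suppose first that $|I|=1$, and work over an algebraic closure. Lines and projective spaces on $\bY$ are defined by the ample generator of $\Pic\bY$, so they are intrinsic. By \eqref{st}, two points of a term of the chain are collinear in $\bY$ only if they are collinear in that term. We apply the following tests in turn, each to the series not yet recognized.

1. Any two points are collinear only in $\sA_1$.

2. Every point is collinear with some point of every line only in $\sO_1$. In the other series this fails for a general point and a general line of a term of the chain.

3. The tangent vectors to the lines through a point $x$ fail to span the tangent space only in $\sO$. There they lie in the kernel $\Hom(x,x^\perp/x)$ of the natural surjection $T_x\to\wedge^2x^*\ne0$, and a vector outside this kernel stays outside under standard extensions. In $\sA$, $\sU^0$, $\sS$ the space $T_x\subset\Hom(x,V/x)$ is spanned by its elements of rank one, and in $\sO^0$ by those of rank two. These are tangent to lines. For $\sS$ we use that the forms $\xi\otimes\xi$ span the symmetric bilinear forms in every characteristic.

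4. Count the maximal projective spaces, of finite or infinite dimension, through a line. In $\sA$ and $\sU^0$ there are two for every line. In $\sS$ there is only one for a line $(B,A)$ with $A$ not isotropic. In $\sO^0$ there are infinitely many, since a line lies in a pencil of spaces $P(x_-)$.

5. In $\sA$ and $\sU^0$ the planes on $\bY$ form two connected families. The group $\Gamma_L$ preserves them in $\sA$ and interchanges them in $\sU^0$.

If $|I|=2$, the projections $(Y_m)_i$ form a chain of standard extensions over $F$, whose limit is determined by $\bY$ and $i$. For the series $\sU_1$, $\sU$, $\sO^2$ it belongs to $\sA_1$, $\sA$, $\sO^0$ respectively.
\end{proof}

\begin{lemma}\label{pairs}
Let $\bY\simeq\bY'$ be an isomorphism of limits of standard chains over $L$. Then a tail of the interleaved chain is standard, after dualizing some terms in the series $\sA$. If $\bY,\bY'$ are given as in Definition \ref{standard}, then (1), (2) or (3) of Theorem \ref{T2} holds.
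\end{lemma}

\begin{proof}
By Lemmas \ref{field} and \ref{series}, the interleaved chain is linear and lies in one series. Its level is the least possible for $\bY$. Indeed, the proof of (b)$\Rightarrow$(c) gives a Weil restriction of a standard chain of least level, and by the same two lemmas that chain is over $L$ and has the same series. So only finitely many embeddings satisfy Theorem \ref{T1}(ii), and Corollary \ref{chain} gives the first assertion.

Suppose that no term is dualized, and apply Lemma \ref{normal} to the interleaved chain and its two subchains. If the numbers $k_m$ are bounded, then both ind-varieties are of the form (a) in Definition \ref{standard}. Eventually $r_m=0$, so (1) holds. If the $k_m$ are unbounded, then both are of the form (b), and (2) holds.

In the series $\sA$, standard extensions preserve the two families of planes, while duality interchanges them. So we may assume that no term of the first chain is dualized, and that either none or all of the terms of the second are. In the latter case note that the corank is unbounded in both given chains. As duality interchanges $k$ and $c$, the numbers $k_m$ and $k'_m$ are unbounded as well. The dual of the second chain consists of Grassmannians of $D'^{op}$-modules, with subspace dimensions congruent to $-k'$ modulo $d'$. The previous paragraph now gives (3).
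\end{proof}

\begin{corollary}\label{closed}
Let $K$ be algebraically closed. If $\operatorname{char}K\ne2$, the linear ind-Grassmannians are, without repetition,
\begin{gather*}
\bG(k),\ \ \bG\mathrm O(k,\infty)\ \ (1\le k\le\infty),\qquad\bG\mathrm S(k,\infty)\ \ (2\le k\le\infty),\\
\bG\mathrm O^0(\infty,j)\ \ (2\le j<\infty),\qquad\bG\mathrm O^1(\infty,j),\ \ \bG\mathrm S(\infty,j)\ \ (0\le j<\infty).
\end{gather*}
If $\operatorname{char}K=2$, define $\bG\mathrm O(k,\infty)$ by the quadratic space $H^\infty$. Then one must add exactly the pairwise non-isomorphic ind-varieties
$$\Gr(k,\langle1\rangle\perp H^\infty)\ \ (1\le k<\infty)\qquad\text{and}\qquad\Gr^\infty(1,\langle1\rangle\perp H^\infty),$$
where $\langle1\rangle$ is a line with the quadratic form $t^2$.
\end{corollary}

\begin{proof}
Here $L=D=K$, and the unitary type and the series $\sO^2$ do not occur. A finite-dimensional pair is determined up to stable similarity by its type and corank, as a reflection reverses the orientation. These pairs give $\bG\mathrm S(\infty,c/2)$ in the symplectic type. In the orthogonal type they give $\bG\mathrm O^0(\infty,c/2)$ for even $c\ge4$, and $\bG\mathrm O^1(\infty,[c/2])$ for $c=0$ and for odd $c\ge3$.

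There is one ordinary space of infinite dimension. An infinite-dimensional symplectic or quadratic space with zero radical is an increasing union of hyperbolic subspaces, hence is $H^\infty$. A nonzero radical occurs only for quadratic spaces in characteristic $2$. It is then a non-isotropic line, and any complement is $H^\infty$. The dimension of the radical is invariant under stable similarity.
\end{proof}

Finally we show that the exhaustion by Grassmannians need not be given over $K$.

\begin{theorem}\label{T3}
Let $\bX$ be an ind-variety over $K$ such that $\bX_F$ is a linear ind-Grassmannian over $F$. Then $\bX$ is isomorphic to a standard ind-Grassmannian over $K$.
\end{theorem}

\begin{proof}
By Theorem \ref{T2}, $\bX_F$ is the limit of a standard chain $X_m=\Gr(k_m,V_m)$. It suffices to include each $X_m$ in a $\Gamma$-stable, linearly embedded Grassmannian $Y\subset\bX_F$. Then Theorem \ref{T2} applies to $\bX$, and $L=K$ because $\Pic\bX_F\simeq\mathbb Z$.

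For $\gamma\in\Gamma$ the varieties $\gamma X_m$ form another standard chain with the same limit. By Lemma \ref{pairs}, each inclusion $\gamma X_m\subset X_l$ with $l\gg0$ is a standard extension, up to duality. Fix $m$ and let $T$ be the union of the finitely many conjugates of $X_m$. For $l\gg0$ let $W_l\subset U_l\subset V_l$ be the intersection and the sum of all $x\in T$.

In the ordinary type take $Y=\{x\in X_l\mid W_l\subset x\subset U_l\}$. This construction commutes with standard extensions and with duality. So $Y$ is independent of $l$ and is $\Gamma$-stable.

In the other types put $N_l=W_l^\perp/W_l$, $N=\bigcup N_l$ and $k=k_l-\dim W_l$; this number is independent of $l$. Since $\gamma T=T$, each $\gamma$ preserves $\Gr(k,N)\subset\bX_F$ and acts on it through a semilinear similitude of $N$, unique up to a scalar. If $\dim N<\infty$, take $Y=\Gr(k,N)$.

Let $\dim N=\infty$. An open subgroup of $\Gamma$ fixes a projective frame of $\mathbb P(N_l)$ made of isotropic lines, because each such line is an intersection of finitely many $F$-points of $\Gr(k,N_l)$. Hence $N$ is a union of finite-dimensional stable subspaces, on which the projective action of $\Gamma$ is continuous. Their endomorphism algebras descend to central simple algebras. So by (D1) their stable subspaces have stable complements.

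The radical $R$ of $N$ is zero or a non-isotropic line. Choose a finite-dimensional stable subspace $R\oplus N'$ containing $N_l$, with $N'$ stable. Choose a larger one $N''$ whose own radical $R''$ meets $N'$ trivially, and a stable complement $E\supset N'$ of $R''$ in $N''$. Then $R\oplus E$ is stable and nondegenerate, and it contains $N_l$. Take $Y=\Gr(k,R\oplus E)$.
\end{proof}

\begin{example}
By Theorems \ref{T2} and \ref{T3}, the real forms of $\bG(\infty)$ are the following. The series $\sA$ contributes the split form and two quaternionic forms, distinguished by the parity of $k$. The series $\sU^0$ contributes the ind-varieties $\Gr^\infty(\frac{p+q}2,M)$, where $M$ is a complex hermitian space of signature $(p,q)$ with $p+q$ even. Their complete invariant is $|p-q|\in\{0,2,4,\dots\}$.
\end{example}

\end{document}
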